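\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{{\mathbb Q_p}}
\newcommand{\Zp}{{\mathbb Z_p}}
\newcommand{\Fp}{{\mathbb F_p}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frm}{{\mathfrak m}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\bM}{{\overline M}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[Small Banach space representations of symplectic groups]{On the smallest Banach space representations of $p$-adic symplectic groups}
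\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an extension of $\Qp$ of degree $d$ and let $n\geq 2$. The Ardakov--Wadsley lower bound for the canonical dimension of representations of $\Sp_{2n}(\Zp)$ is $n$, and it is attained by locally analytic representations induced by cuspidal Lie algebra modules. We prove that it is not attained by admissible Banach space representations. For every $p$ and every odd $d$, the smallest non-zero canonical dimension of such a representation of $\Sp_{2n}(L)$, or of any of its open subgroups, is exactly $(2n-1)d$. For even $d$, the only smaller non-zero value which can occur is $nd$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a field extension of $\Qp$ of finite degree $d$, let $G=\Sp_{2n}(L)$ with $n\geq 2$, and let $G_0\subset G$ be a compact open subgroup. The size of an admissible Banach space representation $\Pi$ of $G_0$ is measured by its canonical (or Gelfand--Kirillov) dimension $\dim \Pi$. This integer vanishes exactly when $\Pi$ is finite-dimensional. In this paper we ask how small it can be otherwise.

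The basic result on this question is due to Ardakov and Wadsley \cite[Theorem A]{AW}. For a compact $p$-adic Lie group with split semisimple Lie algebra and an odd very good prime $p$, they show that $\dim\Pi$ is either zero or at least half the dimension of the smallest non-zero coadjoint orbit. Schmidt \cite{Sch} proved the corresponding bound for locally analytic representations of split groups over $L$. For $\mathrm{SL}_{n+1}(\Qp)$ the bound is $n$, and the continuous functions on $\mathbb P^n(\Qp)$ attain it. This leaves the problem whether the bound is optimal in general. For $\Sp_{2n}(\Qp)$ it is again $n$, whereas the smallest flag variety has dimension $2n-1$. To our knowledge, no group was known for which the bound fails to be attained.

The paper \cite{Or} of Orlik globalizes cuspidal modules of $\mathfrak{gl}_{n+1}$, i.e., weight modules on which all root vectors act bijectively, by tensoring them with the distribution algebra. It then studies the result through the action of nilpotent elements on the Banach completion at each radius. By a theorem of Fernando \cite{Fe}, the only simple Lie algebras outside type $A$ which have cuspidal modules are the symplectic ones. For $\mathfrak{sp}_{2n}$ there are cuspidal modules spanned by monomials in $t_1,\ldots,t_n$, on which the root vector $x_{ij}$ acts as $t_it_j$. Their globalizations have dimension $n$, so they are the natural candidates for attaining the bound. On these modules $x_{11}$ is bijective and $x_{11}x_{22}-x_{12}^2$ is zero. We show that a small Banach space representation has to satisfy a spectral version of the latter relation at every radius. This leads to a solution of the equations $x_{ij}=t_it_j$, up to a common factor, in a graded ring of periods in which the $x_{ij}$ have degree $d$. At this point the parity of $d$ enters.

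Our main result is the following.

\medskip
\noindent{\bf Theorem A.} {\it Let $p$ be any prime and let $\Pi$ be an infinite-dimensional admissible Banach space representation of $G_0$.

\smallskip
\noindent (i) If $d$ is odd, then $\dim\Pi\geq (2n-1)d$.

\smallskip
\noindent (ii) If $d$ is even, then $\dim \Pi=nd$ or $\dim\Pi\geq (2n-1)d$.

\smallskip
\noindent (iii) The unitary $G$-representation $C(\mathbb P^{2n-1}(L),\Qp)$ is admissible of dimension $(2n-1)d$.}
\medskip

Thus the Ardakov--Wadsley bound is not optimal. For $\Sp_{2n}(\Qp)$ and its open subgroups the optimal bound is $2n-1$. The theorem also applies to the metaplectic cover of $G$, which splits over small open subgroups. In particular, for odd $d$ that cover has no admissible Banach space representation whose dimension is the dimension $nd$ of the smooth Weil representation.

The locally analytic theory behaves differently. Let $S^\mu$ be one of the cuspidal modules above (see section 3) and put $X^\mu=D(G_0)\otimes_{U(\frg)}S^\mu$.

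\medskip
\noindent{\bf Theorem B.} {\it (i) The dual $(X^\mu)'$ is a strongly admissible locally analytic $G_0$-representation of canonical dimension $n$.

\smallskip
\noindent (ii) Let $d$ be odd. Every admissible Banach space representation which receives a non-zero continuous $G_0$-map from $(X^\mu)'$ has dimension at least $(2n-1)d$.}
\medskip

Part (i) is a direct application of Orlik's construction and of the results of Schmidt and Strauch \cite{SS}. The new assertion is (ii). We do not decide whether the value $nd$ occurs for even $d$, and we do not treat other root systems.

The proof of Theorem A needs two tools. The first is a count of matrix coefficients. It is modelled on Joseph's proof of Bernstein's inequality, cf.\ \cite{KrL}, and on the use of Siegel's lemma in transcendence theory. The second is a limit process which attaches to $\Pi$ a character of the additive group $\frg$ with values in a field of characteristic $p$. To this character we apply the factorization theorem of Fargues and Fontaine \cite{FF}. The closest earlier arguments known to us are those of Dospinescu, Pa\v sk\=unas and Schraen \cite{DPS} and of Sorgdrager \cite{So}. They convert an infinitesimal character into relations modulo $p$ by letting the radius tend to $1$, and obtain upper bounds for the dimension. The parity condition resembles Howe's theorem \cite{Ho} that complex unitary representations of $G$ of small rank have even rank. That theorem concerns the whole group $G$ and does not involve $d$.

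In section 2 we describe the completions of the dual of $\Pi$ by means of a basis. Section 3 treats the cuspidal modules and proves Theorem B (i). In section 4 we show that small dimension forces certain products of root vectors to have spectral radius zero. Section 5 transports this information to the period ring, and section 6 completes the proofs.

\medskip
{\it Notation and conventions:} Absolute values on $p$-adic fields are normalized by $|p|=p^{-1}$, and $v$ is the corresponding valuation. We write $G=\Sp(V)$ for a symplectic $L$-vector space $(V,\langle\,,\rangle)$ of dimension $2n$. The Lie algebra $\frg$ of $G$ is regarded over $\Qp$ unless stated otherwise, and $l=\dim_\Qp\frg$. Locally analytic means locally $\Qp$-analytic. We fix a finite Galois extension $K/\Qp$ containing $L$. Then $K\otimes_\Qp\frg=\prod_\sigma\frg_\sigma$, where $\sigma$ runs through the $d$ embeddings $L\to K$, and we write $y_\sigma$ for the components of $y\in\frg$. We put $U=U(\frg)=U(K\otimes_\Qp\frg)$, and distribution algebras have coefficients in $K$. The spectral radius of a bounded operator $a$ is $\lim_k\|a^k\|^{1/k}$. We call $a$ quasi-nilpotent if it is zero. On a commutative algebra of bounded operators the spectral radius is a power-multiplicative ultrametric seminorm.

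\section{Preliminaries on Banach space representations}

We fix a lattice $\cL\subset\frg$ with $[\cL,\cL]\subset p^3\cL$, so small that $H=\exp(\cL)$ is a subgroup of $G_0$. It is a uniform pro-$p$ group and $H^{p^m}=\exp(p^m\cL)$. Let $y_1,\ldots,y_l$ be a basis of $\cL$ and put $h_i=\exp(y_i)$ and $b_i=h_i-1$. The elements of $\Lambda=\Zp[[H]]$ are the series $\sum_\alpha a_\alpha b^\alpha$ in ordered monomials with $a_\alpha\in\Zp$.

We use the following facts from \cite[sections 4, 5]{ST2}. For $1/p\leq r<1$ the norm $\max_\alpha|a_\alpha|r^{|\alpha|}$ on $K\otimes_\Zp\Lambda$ is submultiplicative. Its completions $D_r(H)$ have the distribution algebra $D(H)$ as their projective limit. The algebra $U$ is contained in $D(H)$, and $y\in\cL$ is given by the series $\log(\exp y)$. For an integer $c\geq 2$, the subgroups
$$\Fil^t\Lambda=\Big\{\sum a_\alpha b^\alpha \;\Big|\; c\,v(a_\alpha)+|\alpha|\geq t \mbox{ for all }\alpha\Big\}$$
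form a ring filtration. Its graded ring is the polynomial ring $\Fp[\epsilon,X_1,\ldots,X_l]$ in the symbols of $p,b_1,\ldots,b_l$. The ring $\overline\Lambda=\Lambda/p\Lambda$ is local, and its graded ring for the powers of the maximal ideal $\frm$ is $\Fp[X]=\Fp[X_1,\ldots,X_l]$.

Let $\Pi\neq 0$ be an admissible Banach space representation of $G_0$ over a finite extension of $\Qp$. We regard it as a representation over $\Qp$, which does not change its canonical dimension, and choose an $H$-invariant norm. The unit ball $M$ of the dual space is a finitely generated $\Lambda$-module without $p$-torsion \cite{ST1}. Put $\bM=M/pM$ and give it the $\frm$-adic filtration. The canonical dimension
$$\delta=\dim\Pi$$
is the Krull dimension of the $\Fp[X]$-module $\gr\bM$, cf.\ \cite[section 10]{AW} and \cite[section 3]{DPS}. The kernel of $\overline\Lambda\to\Fp[H/H^{p^m}]$ lies between $\frm^{lp^m}$ and $\frm^{p^m}$. Hence
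\begin{equation}\label{growth}
\dim_\Fp H_0(H^{p^m},\bM)\asymp p^{m\delta}\qquad (m\to\infty).
\end{equation}

Let $\varepsilon_1,\ldots,\varepsilon_s$ generate $M$. We choose a set $I$ of pairs $\nu=(\alpha,j)$ such that the elements $X^\alpha\varepsilon_j$ form a basis of $\gr\bM$. We put $e_\nu=b^\alpha\varepsilon_j\in M$ and $|\nu|=|\alpha|$. Then
\begin{equation}\label{count}
\#\{\nu\in I\mid |\nu|\leq T\}=O(T^\delta).
\end{equation}
The following lemma is a variant of the comparison results in \cite[section 10]{AW} and \cite[section 5]{So}.

\begin{lemma}\label{basis}
Every element of $M$ is uniquely a series $\sum_\nu a_\nu e_\nu$ with $a_\nu\in\Zp$. There is an integer $c\geq 2$ such that, for all $f\in\Fil^t\Lambda$, the coefficients in $fe_\nu=\sum_{\nu'}f_{\nu'\nu}e_{\nu'}$ satisfy
$$c\,v(f_{\nu'\nu})+|\nu'|\geq|\nu|+t.$$
\end{lemma}

\begin{proof}
The map $\prod_I\Zp\to M$ is bijective modulo $p$. Both sides are $p$-adically complete and torsion-free, so it is bijective.

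Let $R$ be the kernel of $\Lambda^s\to M$ and let $\overline R$ be its image in $\overline\Lambda{}^s$. Then $\gr\bM=\Fp[X]^s/\gr\overline R$. Choose finitely many elements of $R$ whose reductions have symbols generating $\gr\overline R$, and let $c\geq2$ exceed the degrees of these symbols. The chosen elements then have the same symbols with respect to $\Fil$. Hence $\gr\Lambda^s$ is the sum of $\gr R$ and of the $\Fp[\epsilon]$-span of the monomials indexed by $I$. By successive approximation, the image in $M$ of an element of $\Fil^u\Lambda^s$ is a series $\sum a_{\nu'}e_{\nu'}$ with $c\,v(a_{\nu'})+|\nu'|\geq u$. We apply this with $u=|\nu|+t$.
\end{proof}

We fix such a $c$. For $p^{-1/c}\leq r<1$ let $M_r$ be the completion of $K\otimes_\Zp M$ for the norm
$$\Big|\sum a_\nu e_\nu\Big|_r=\max_\nu|a_\nu|\,r^{|\nu|},$$
and let $\|\cdot\|_r$ denote the operator norm on $M_r$. By the lemma we have $\|b_i\|_r\leq r$. So $H$ acts by isometries, $\|h-1\|_r\leq r$ for $h\in H$, and $D_r(H)$ acts on $M_r$. In particular $U$ acts by bounded operators, compatibly with the inclusions $M_{r'}\subset M_r$ for $r\leq r'$. From now on a {\it radius} is a number $r$ in this range.

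On $\bM$ we use the $\frm$-adic norm, whose value on $\frm^j\bM\setminus\frm^{j+1}\bM$ is $p^{-j}$. We write $\|\cdot\|_\bM$ for the corresponding operator norm.

\begin{lemma}\label{compare}
Let $r=p^{-\tau}$ be a radius and let $f\in\Lambda$ have reduction $\bar f$. Then
$$\|\bar f\|_\bM^{\,\tau}\leq\|f\|_r\leq\max\big(\|\bar f\|_\bM^{\,\tau},\;p^{-1+c\tau}\big).$$
\end{lemma}

\begin{proof}
We have $\|f\|_r=\sup|f_{\nu'\nu}|\,r^{|\nu'|-|\nu|}$. The supremum over the entries which are units is $\|\bar f\|_\bM^{\,\tau}$. By Lemma \ref{basis}, an entry of valuation $j\geq1$ contributes at most $(p^{-1}r^{-c})^j\leq p^{-1+c\tau}$.
\end{proof}

\section{Cuspidal modules of the symplectic Lie algebra}

We identify $\frg$ with $\Sym^2_LV$. The product of $w,w'\in V$ corresponds to the endomorphism
$$x(w,w'):u\mapsto\langle w,u\rangle w'+\langle w',u\rangle w.$$
An {\it isotropic pair} consists of linearly independent vectors $v_1,v_2\in V$ with $\langle v_1,v_2\rangle=0$. It extends to a symplectic basis $v_{\pm1},\ldots,v_{\pm n}$ with $\langle v_{-i},v_i\rangle=1$. This basis determines a Cartan subalgebra, for which $v_{\pm i}$ has weight $\pm\epsilon_i$, and the usual positive roots $\epsilon_i\pm\epsilon_j$ $(i<j)$ and $2\epsilon_i$.

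Put $x_{ij}=x(v_i,v_j)$. The space $\frn=Lx_{11}+Lx_{12}+Lx_{22}$ is an abelian subalgebra of $\frg$. In $U$ we consider the commuting elements
$$\Delta_{1,\sigma}=x_{11,\sigma},\qquad\Delta_{2,\sigma}=x_{11,\sigma}x_{22,\sigma}-x_{12,\sigma}^2 .$$
They are highest weight vectors for the adjoint action of $\frg_\sigma$, of weights $2\epsilon_1$ and $2\epsilon_1+2\epsilon_2$. Indeed, the positive unipotent subgroup fixes $v_1$ and changes $v_2$ by a multiple of $v_1$. We set
$$Q_1=\prod_\sigma\Delta_{1,\sigma},\qquad Q_2=\prod_\sigma\Delta_{1,\sigma}\Delta_{2,\sigma}.$$
These products are fixed by $\mathrm{Gal}(K/\Qp)$, so they are homogeneous elements of $\Sym_\Qp(\frn)$. They depend on the isotropic pair.

Next we recall the cuspidal modules, cf.\ \cite{BL}. Fix one embedding $\sigma$. Sending $v_i$ to $t_i$ and $v_{-i}$ to $\partial_i=\partial/\partial t_i$, and $x(w,w')$ to $\frac12(ww'+w'w)$, defines a homomorphism from $U(\frg_\sigma)$ to the Weyl algebra. For $\mu\in(K\setminus\bbZ)^n$ let
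$$S^\mu=\bigoplus_{\gamma\in\bbZ^n,\ \sum\gamma_i\ \mathrm{even}}K\,t^{\mu+\gamma},$$
with the other factors of $K\otimes\frg$ acting by zero. The weight spaces are one-dimensional, and the root vectors $t_it_j$, $t_i\partial_j$ $(i\neq j)$ and $\partial_i\partial_j$ act bijectively. Hence $S^\mu$ is a simple $U$-module of Gelfand--Kirillov dimension $n$. On it $\Delta_{1,\sigma}=t_1^2$ is bijective and $\Delta_{2,\sigma}=0$.

Following \cite{Or}, but without fixing an action of the torus, we put
$$X^\mu=D(G_0)\otimes_US^\mu .$$

\begin{prop}\label{cusp}
The module $X^\mu$ is finitely presented and coadmissible, and its canonical dimension is $n$. It has no non-zero finite-dimensional $U$-submodule.
\end{prop}

\begin{proof}
As $U$ is noetherian, $X^\mu$ is finitely presented and hence coadmissible \cite[Cor.~3.4]{ST2}. Over $D(H)$ it is a finite sum of twists of $D(H)\otimes_US^\mu$, so we may suppose that $G_0=H$.

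Let $U_r$ be the closure of $U$ in $D_r(H)$. For a sequence of $r$ tending to $1$, the algebra $D_r(H)$ is free over $U_r$ on finitely many Dirac distributions, cf.\ \cite[section 5]{Or}. Moreover $U_r$ is flat over $U$, and the base change of a non-zero finitely generated $U$-module to $U_r$ is non-zero for $r$ close to $1$ \cite[section 3]{SS}. Therefore
$$\Ext^i_{D_r(H)}\big(D_r(H)\otimes_US^\mu,D_r(H)\big)=\Ext^i_U(S^\mu,U)\otimes_UD_r(H).$$
For $r$ close to $1$, the first non-zero group occurs in the same degree as over $U$. This degree is $l-n$, since grade and Gelfand--Kirillov dimension of a finitely generated $U$-module add up to $l$. By \cite[section 8]{ST2} the canonical dimension of $X^\mu$ is $n$.

The annihilator of $S^\mu$ in $U$ is stable under $\Ad(H)$. It therefore kills the dense subspace of $X^\mu$ spanned by the $h\otimes S^\mu$ with $h\in H$, and so it kills $X^\mu$. Consider the $\mathfrak{sl}_2$-triple $e=t_1^2/2$, $f=-\partial_1^2/2$, $z=t_1\partial_1+\frac12$. The Casimir element $(z-1)^2+4ef$ acts by $1/4$ on $S^\mu$, hence on $X^\mu$. On a finite-dimensional module its eigenvalues are squares of integers. This proves the last claim.
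\end{proof}

\section{Quasi-nilpotence}

We return to the Banach space representation $\Pi$ and suppose from now on that $\delta\geq1$. Put
$$\delta_1=nd,\qquad\delta_2=(2n-1)d.$$
The next result is the spectral analogue of the relation $\Delta_{2,\sigma}=0$ on the cuspidal modules.

\begin{prop}\label{qn}
Let $k\in\{1,2\}$ and suppose that $\delta<\delta_k$. Then $Q_k$ is quasi-nilpotent on $M_r$, for every isotropic pair and every radius $r$.
\end{prop}

\begin{proof}
Let $N$ be a large integer. The letter $C$ denotes a constant greater than $1$ which is independent of $N$ and may change from line to line. Let $\|\cdot\|_U$ be the maximum norm on $U$ for the Poincar\'e--Birkhoff--Witt basis attached to $y_1,\ldots,y_l$. It is submultiplicative. Put $r'=r^{1/2}$. For $a\in U$ of degree at most $3dN$ we have
\begin{equation}\label{trivial}
\|a\|_r\leq C^N\|a\|_U,\qquad\|a\|_{r'}\leq C^N\|a\|_U .
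\end{equation}

{\it Step 1: an element with many vanishing matrix coefficients.} Consider the products
$$w_\lambda=\prod_\sigma\Delta_{1,\sigma}^{\,i_\sigma}\Delta_{2,\sigma}^{\,j_\sigma},\qquad0\leq i_\sigma,j_\sigma\leq N,$$
where all $j_\sigma$ are zero if $k=1$. They are non-zero highest weight vectors of degree at most $3dN$. Their weights $\lambda$ are pairwise distinct, with components $\lambda_\sigma=(2i_\sigma+2j_\sigma,2j_\sigma,0,\ldots,0)$. Under the adjoint action they generate a direct sum
$$E_N=\bigoplus_\lambda V_\lambda\subset U$$
of pairwise non-isomorphic irreducible modules.

Suppose that $k=2$ and that all exponents are at least $N/2$. For each $\sigma$ there are $4n-4$ positive roots which involve $\epsilon_1$ or $\epsilon_2$, and each contributes at least $N/C$ to Weyl's dimension formula. There are at least $(N/2)^{2d}$ such weights. For $k=1$ the corresponding numbers are $2n-1$ and $(N/2)^d$. In both cases
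$$\dim_KE_N\geq C^{-1}N^{2\delta_k}.$$

Choose $\eta>1$ with $\eta\delta<\delta_k$ and put $T=N^\eta$. For $a\in U$ write $ae_\nu=\sum a_{\nu'\nu}e_{\nu'}$. By (\ref{count}), the conditions
$$a_{\nu'\nu}=0\qquad\mbox{for }|\nu|\leq T,\ |\nu'|\leq T$$
are at most $CN^{2\eta\delta}$ linear equations. So for large $N$ they have a solution $a\in E_N$ with $\|a\|_U=1$.

Let $u\in M$ and write $u=u'+u''$, where $u'$ collects the terms with $|\nu|\leq T$. By (\ref{trivial}) we have $|au''|_r\leq C^Nr^T$. The vector $au'$ involves only the $e_{\nu'}$ with $|\nu'|>T$, so that $|au'|_r\leq(r/r')^T|au'|_{r'}\leq C^Nr^{T/2}$. Hence
\begin{equation}\label{onM}
|au|_r\leq C^Nr^{T/2}\qquad\mbox{for all }u\in M.
\end{equation}

{\it Step 2: the operator norm of $a$.} Put $\theta_i=\Ad(h_i^{-1})-1$. This operator on $U$ does not increase the degree, and it has norm at most $1/p$ for $\|\cdot\|_U$. For $a'\in U$ we have
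$$a'b_i=b_ia'+h_i\,\theta_i(a').$$
Let $e_\nu=b^\alpha\varepsilon$, where $\varepsilon$ is one of the generators of $M$. By induction, $ae_\nu$ is a sum of terms $f\,\theta(a)\varepsilon$. Here $\theta$ is a composite of $j$ of the operators $\theta_i$, for some $j\leq|\nu|$, and $f$ is a product of group elements and of $|\nu|-j$ factors $b_i$.

The element $\theta(a)$ is an integral linear combination of $H$-conjugates of $a$. Since $H$ preserves $M$, we get $|\theta(a)\varepsilon|_r\leq C^Nr^{T/2}$ from (\ref{onM}). On the other hand, (\ref{trivial}) gives $|\theta(a)\varepsilon|_r\leq C^Np^{-j}\leq C^Nr^{2j}$. The geometric mean of these two bounds is $C^Nr^{T/4}r^j$. As $\|f\|_r\leq r^{|\nu|-j}$, we obtain $|ae_\nu|_r\leq C^Nr^{T/4}r^{|\nu|}$ for all $\nu$. Thus
\begin{equation}\label{opnorm}
\|a\|_r\leq C^Nr^{T/4}.
\end{equation}

{\it Step 3: passage to a highest weight vector.} We shall find elements $w\in E_N$ with
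\begin{equation}\label{good}
\|w\|_U\geq N^{-CN}\qquad\mbox{and}\qquad\|w\|_r\leq N^{CN}r^{T/4}
\end{equation}
of a more and more special shape. We use two remarks. For a fixed $y\in U$, the operator $\ad(y)$ increases $\|\cdot\|_U$ and $\|\cdot\|_r$ by at most a constant factor. Further, a non-zero integer of archimedean size at most $N^{CN}$ has $p$-adic absolute value at least $N^{-CN}$.

Write $a=\sum a_\lambda$ with $a_\lambda\in V_\lambda$, and fix $\lambda$ with $\|a_\lambda\|_U\geq1$. Let $\rho$ be the half sum of the positive roots. For each weight $\lambda'$ indexing a summand of $E_N$, the entries of $(\lambda'+\rho)_\sigma$ form a strictly decreasing sequence of $n$ integers in $[1,4N+n]$. By the Harish-Chandra isomorphism there is a polynomial $z_\sigma(t)$ over the centre of $U(\frg_\sigma)$ which acts on $V_{\lambda'}$ by $\prod_i\big(t^2-(\lambda'+\rho)_{\sigma,i}^2\big)$. Let $z$ be the product of the $z_\sigma(t)$ over all $\sigma$ and over all integers $t\in[1,4N+n]$ which are not entries of $(\lambda+\rho)_\sigma$. Then $\ad(z)$ kills $V_{\lambda'}$ for $\lambda'\neq\lambda$. On $V_\lambda$ it acts by a non-zero integer of size at most $N^{CN}$. Since $z$ has at most $CN$ factors, (\ref{opnorm}) shows that $a_\lambda$ satisfies (\ref{good}).

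Choose a weight $\lambda'$ of $V_\lambda$ such that the $\lambda'$-component of $a_\lambda$ has $\|\cdot\|_U\geq1$. The coordinates of all weights of $V_\lambda$ lie in $[-4N,4N]$. Let $H_{\sigma,i}$ be the basis of the Cartan subalgebra which is dual to these coordinates. We apply the product of the operators $\ad(H_{\sigma,i})-j$ over all $\sigma$, all $i$, and all integers $j\in[-4N,4N]$ different from $\lambda'_{\sigma,i}$. The same reasoning shows that the $\lambda'$-component satisfies (\ref{good}).

Finally, let $w\in V_\lambda$ be a vector of weight $\lambda'\neq\lambda$. For suitably normalized root vectors $y_{\pm\alpha}$, the action of the Casimir element gives
$$2\sum_{\alpha>0}\ad(y_{-\alpha})\ad(y_\alpha)\,w=\big((\lambda+\rho,\lambda+\rho)-(\lambda'+\rho,\lambda'+\rho)\big)\,w .$$
Here $(\,,)$ is the standard scalar product, and the scalar on the right is a positive integer \cite[13.4]{Hu} of size at most $CN^2$. Hence $\|\ad(y_\alpha)w\|_U\geq C^{-1}N^{-2}\|w\|_U$ for some $\alpha>0$. After at most $CN$ such steps we reach a multiple $\gamma w_\lambda$ which satisfies (\ref{good}).

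As $\|w_\lambda\|_U\leq C^N$, we have $|\gamma|\geq N^{-CN}$, and so $\|w_\lambda\|_r\leq N^{CN}r^{T/4}$. Now $Q_k^N$ is the product of $w_\lambda$ and of at most $2dN$ of the elements $\Delta_{i,\sigma}$. It follows that
$$\|Q_k^N\|_r^{1/N}\leq N^C\,r^{N^{\eta-1}/4}.$$
The right-hand side tends to $0$.
\end{proof}

\section{Passage to the period ring}

For a ring $A$ we write $A[\frg]$ for the group ring of the additive group $\frg$, and $e^y$ for the basis element attached to $y\in\frg$. If $f=\sum a_ye^y$ and $m$ is large, we put
$$f^{(m)}=\sum a_y\exp(p^my)\in A[H].$$
For $f\in\Fp[\frg]$ we define
$$\|f\|_\flat=\limsup_m\|f^{(m)}\|_\bM^{1/p^m}.$$
We may number the basis of $\cL$ in such a way that $\Fp[X_1,\ldots,X_\delta]$ meets the annihilator of $\gr\bM$ trivially.

\begin{lemma}\label{flat}
(i) $\|\cdot\|_\flat$ is a submultiplicative ultrametric seminorm on $\Fp[\frg]$, bounded by $1$.

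\noindent (ii) For $j\in\bbZ$ and $y\in p^j\cL$ we have $\|e^y-1\|_\flat\leq p^{-p^j}$.

\noindent (iii) Let $P\in\Fp[Y_1,\ldots,Y_\delta]$ be non-zero, with lowest homogeneous part of degree $j$. Then $\|P(e^{y_1}-1,\ldots,e^{y_\delta}-1)\|_\flat=p^{-j}$.
\end{lemma}

\begin{proof}
Every $h\in H^{p^i}$ is a $p^i$-th power in $H$. Hence $h-1\in\frm^{p^i}$ and $\|h-1\|_\bM\leq p^{-p^i}$. This gives (ii).

Let $y,y'\in\frg$. By the Campbell--Hausdorff formula there is an $m_0$ such that, for large $m$, the elements $\exp(p^my)\exp(p^my')$ and $\exp(p^m(y+y'))$ agree modulo $H^{p^{2m-m_0}}$. It follows that $\|(fg)^{(m)}-f^{(m)}g^{(m)}\|_\bM^{1/p^m}$ tends to $0$ for all $f,g\in\Fp[\frg]$. This proves submultiplicativity, and the rest of (i) is clear.

Let $f$ be the element in (iii) and let $P_j$ be the lowest part of $P$. By the last paragraph we may replace $f^{(m)}$ by $P(b_1^{p^m},\ldots,b_\delta^{p^m})$, written in ordered monomials. This element lies in $\frm^{jp^m}$. Its symbol $P_j(X_1,\ldots,X_\delta)^{p^m}$ does not kill $\gr\bM$. So its operator norm is exactly $p^{-jp^m}$.
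\end{proof}

For a valued field $F$ of characteristic $p$, with residue field $\widetilde F$, we put
$$\mathrm s(F)=\dim_{\mathbb Q}(|F^\times|\otimes\mathbb Q)+\mathrm{trdeg}_\Fp\widetilde F .$$
This invariant does not change under algebraic extension or completion. Abhyankar's inequality \cite[VI, \S10.3]{Bo} says that $\mathrm s(F)\leq\mathrm{trdeg}_\Fp F$. We write $O_F$ for the valuation ring and $\frm_F$ for its maximal ideal.

\begin{prop}\label{char}
There are a complete algebraically closed valued field $F$ of characteristic $p$ and a non-trivial $\Qp$-linear map $\chi:\frg\to1+\frm_F$ with the following properties.

\noindent (i) The induced ring homomorphism $\Fp[\frg]\to O_F$ satisfies $|\chi(f)|\leq\|f\|_\flat$.

\noindent (ii) Every subfield $F'\subset F$ containing $\chi(\frg)$ satisfies $\mathrm s(F')\geq\delta$.
\end{prop}

\begin{proof}
The multiplicative seminorms on $\Fp[\frg]$ which are bounded by $\|\cdot\|_\flat$ form a non-empty compact space. The maximum of their values at $f$ is $\lim_k\|f^k\|_\flat^{1/k}$ \cite[Theorems 1.2.1, 1.3.1]{Be}.

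Let $\Sigma$ be the set of elements considered in Lemma \ref{flat} (iii). It is closed under products, and $\|\cdot\|_\flat$ is multiplicative on it. So for each $f\in\Sigma$, the seminorms with value $\|f\|_\flat$ at $f$ form a non-empty closed subset. The subset attached to a product is contained in the subsets attached to its factors. By compactness there is one seminorm which agrees with $\|\cdot\|_\flat$ on all of $\Sigma$.

Let $F$ be the completed algebraic closure of its residue field, and let $\chi$ be the resulting homomorphism. Then (i) holds. By Lemma \ref{flat} (ii), the map $y\mapsto\chi(e^y)$ is a continuous homomorphism to $1+\frm_F$, hence $\Qp$-linear. Put $u_i=\chi(y_i)-1$. Then $|u_1|=1/p$. Every non-zero homogeneous polynomial $P$ of degree $j$ satisfies $|P(u_1,\ldots,u_\delta)|=|u_1|^j$. So the residues of $u_2/u_1,\ldots,u_\delta/u_1$ are algebraically independent, which gives (ii).
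\end{proof}

We recall what we need from \cite{FF}. Let $L_0\subset L$ be the maximal unramified subfield, $q$ the order of its residue field, and $\pi$ a uniformizer of $L$. We embed the residue field into $F$. Let $B=B(F)$ be the Fr\'echet algebra of \cite[section 1.6]{FF} attached to $\Qp$ and $F$, with Frobenius $\varphi$. It contains $W(O_F)[1/p]$. The ring attached to $L$ is $B_L=B\otimes_{L_0}L$, with the $L$-linear Frobenius $\varphi_L=\varphi^{[L_0:\Qp]}\otimes1$. Put $P_j=B_L^{\varphi_L=\pi^j}$ for $j\geq0$. All of this is functorial in $F$, and we have the following facts \cite[section 1.6, chapter 4, Th\'eor\`eme 6.2.1]{FF}.

\begin{itemize}
\item[(F1)] The rings $B$ and $B_L$ are domains. The Gauss norm $|\sum p^i[c_i]|=\max_ip^{-i}|c_i|$ extends to a continuous norm on $B$.
\item[(F2)] The map $u\mapsto\log[u]$ is a $\Qp$-linear bijection $1+\frm_F\to B^{\varphi=p}$.
\item[(F3)] We have $P_0=L$, and $u\mapsto\sum_{i\in\bbZ}\pi^i[u^{q^{-i}}]$ is a bijection $\frm_F\to P_1$.
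\item[(F4)] The commutative monoid $\bigcup_j(P_j\setminus\{0\})/L^\times$ is free on $(P_1\setminus\{0\})/L^\times$.
\end{itemize}

We define a $\Qp$-linear map
$$\xi:\frg\to B^{\varphi=p},\qquad\xi(y)=\log[\chi(y)],$$
and extend it to a ring homomorphism $\Sym_\Qp(\frg)\to B$.

\begin{prop}\label{vanish}
Let $\frn\subset\frg$ be an abelian subalgebra and let $Q\in\Sym_\Qp(\frn)$ be homogeneous. If $Q$ is quasi-nilpotent on $M_r$ for every radius $r$, then $\xi(Q)=0$.
\end{prop}

\begin{proof}
For $p^m\geq c$ put $r_m=p^{-1/p^m}$, and let $\varrho_m$ be the spectral radius on $M_{r_m}$. Since $\frn$ is abelian, the formula
$$\|f\|_\sharp=\limsup_m\varrho_m(f^{(m)})$$
defines a power-multiplicative ultrametric seminorm on the $\Qp$-algebra $\Qp[\frn]$.

{\it Step 1: comparison with $\|\cdot\|_\flat$.} For $g\in\Fp[\frn]$ and large $m$ we have $g^{(m+j)}=(g^{(m)})^{p^j}$. Hence the upper limit defining $\|g\|_\flat$ is a limit, and $\|g\|_\flat^{p^m}$ is the spectral radius of $g^{(m)}$ on $\bM$. In particular $\|\cdot\|_\flat$ is power-multiplicative on $\Fp[\frn]$.

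Let $f\in\Zp[\frn]$. We apply the first inequality of Lemma \ref{compare} to the powers of $f^{(m)}$, and the second to $f^{(m)}$ itself, with $\tau=p^{-m}$. Letting $m$ tend to infinity we get
\begin{equation}\label{sandwich}
\|\bar f\|_\flat\leq\|f\|_\sharp\leq\max(\|\bar f\|_\flat,\,p^{-1}).
\end{equation}
The ring $R=\Fp[\frn]$ is perfect. So the $p$-adic completion of $\Zp[\frn]$ is $W(R)$, and $e^y$ is a Teichm\"uller element. The seminorm $\|\cdot\|_\sharp$ extends to $W(R)$ by continuity, and (\ref{sandwich}) remains true. For $g\in R$ and all $j$ it follows that
$$\|[g]\|_\sharp=\|[g^{1/p^j}]\|_\sharp^{p^j}\leq\max(\|g\|_\flat,\,p^{-p^j}).$$
Thus $\|[g]\|_\sharp\leq\|g\|_\flat$.

Now let $f=\sum_{i\geq0}p^i[g_i]\in W(R)$ and put $A=\max_ip^{-i}\|g_i\|_\flat$. We claim that $\|f\|_\sharp\geq A$. We may suppose that $A>0$. Let $i_0$ be the first index at which the maximum is attained. The sum of the terms with $i<i_0$ has seminorm less than $A$. The sum of the remaining terms is $p^{i_0}$ times a lift of $g_{i_0}$, so it has seminorm at least $A$ by (\ref{sandwich}). The claim follows.

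Together with Proposition \ref{char} (i), this shows that the homomorphism $W(\chi):\Qp[\frn]\to B$, $e^y\mapsto[\chi(y)]$, satisfies
\begin{equation}\label{gauss}
|W(\chi)(f)|\leq\|f\|_\sharp .
\end{equation}

{\it Step 2: logarithms.} Write $Q=Q(z_1,\ldots,z_t)$ in a basis $z_1,\ldots,z_t\in\cL$ of $\frn$. Let $\ell_j$ be the $j$-th partial sum of the logarithm series, and put
$$f_j=Q\big(\ell_j(e^{z_1}),\ldots,\ell_j(e^{z_t})\big)\in\Qp[\frn].$$
By the binomial formula we have $\|\exp(p^mz_i)-1\|_{r_m}\leq1/p$. Hence the operators $\ell_j(\exp(p^mz_i))$ on $M_{r_m}$ are bounded independently of $j$ and $m$, and they converge to $p^mz_i$ uniformly in $m$. Therefore
$$\sup_m\big\|f_j^{(m)}-p^{m\deg Q}Q\big\|_{r_m}\longrightarrow0\qquad(j\to\infty).$$
The operators $f_j^{(m)}$ and $Q$ commute, and $\varrho_m(Q)=0$. So $\|f_j\|_\sharp$ tends to $0$. On the other hand, $W(\chi)(f_j)$ converges to $\xi(Q)$ in $B$. By (\ref{gauss}) and (F1) we get $\xi(Q)=0$.
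\end{proof}

\section{Parity}

We first turn $\xi$ into a symmetric form on $V$. There is a unique $L$-linear map
$$\Xi:\frg\to B^{\varphi=p}\otimes_\Qp L\qquad\mbox{with}\qquad(1\otimes\mathrm{Tr}_{L/\Qp})\circ\Xi=\xi .$$
The ring $B\otimes_\Qp L$ is a product of $[L_0:\Qp]$ domains, which $\varphi\otimes1$ permutes cyclically. One of them is $B_L$. So the projection $\mathrm{pr}$ onto this factor is a bijection
$$B^{\varphi=p^j}\otimes_\Qp L\longrightarrow B_L^{\varphi_L=q^j},$$
and the non-zero elements of the left-hand side are not zero divisors.

We have $q=u\pi^d$ for a unit $u$ of $L$. Choose a unit $\omega$ in the completed maximal unramified extension of $L$ with $\varphi_L(\omega)=u^{-1}\omega$. Then
$$\beta(w,w')=\omega\cdot\mathrm{pr}\,\Xi(x(w,w'))$$
is a symmetric $L$-bilinear form $V\times V\to P_d$. By (F2), the rule $\chi\mapsto\beta$ is a bijection from the set of all $\Qp$-linear maps $\frg\to1+\frm_F$ to the set of all such forms. It is functorial in $F$. In particular $\beta\neq0$. We put
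$$\Gamma(w,w')=\beta(w,w)\beta(w',w')-\beta(w,w')^2 .$$

\begin{lemma}\label{rank}
(i) We have $\delta\geq nd$.

\noindent (ii) If $\delta<(2n-1)d$, then $\Gamma=0$.
\end{lemma}

\begin{proof}
The $K$-linear extension of $\xi$ sends $y_\sigma$ to $(1\otimes\sigma)\Xi(y)\in B\otimes_\Qp K$. Hence $\xi(Q_1)$ and $\xi(Q_2)$ are the norms from $B\otimes_\Qp L$ to $B$ of
$$\Xi(x_{11})\qquad\mbox{and}\qquad\Xi(x_{11})\big(\Xi(x_{11})\Xi(x_{22})-\Xi(x_{12})^2\big).$$
These two elements lie in $B^{\varphi=p}\otimes L$ and $B^{\varphi=p^3}\otimes L$. An element of norm zero is zero or a zero divisor. So if $\xi(Q_k)=0$, then the $k$-th of them vanishes.

Suppose that $\delta<nd$. Propositions \ref{qn} and \ref{vanish} give $\beta(v_1,v_1)=0$ for every isotropic pair. Every non-zero vector belongs to such a pair, so $\beta=0$. This contradiction proves (i).

Suppose that $\delta<(2n-1)d$. In the same way we get
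$$\beta(v,v)\,\Gamma(v,w)=0\qquad\mbox{whenever }\langle v,w\rangle=0;$$
for linearly dependent $v,w$ this is trivial. If $\beta(v,v)\neq0$, polarization gives $\beta(v,v)\beta(w,w')=\beta(v,w)\beta(v,w')$ for all $w,w'\in v^\perp$. Thus $\Gamma$ vanishes on $v^\perp\times v^\perp$.

Now let $w_1,w_2\in V$ be arbitrary. Since $\dim V\geq4$, there is a vector $v_0\neq0$ with $\langle w_1,v_0\rangle=\langle w_2,v_0\rangle=0$. Choose $w_0$ with $\langle w_0,v_0\rangle=1$ and put
$$w_i(v)=\langle w_0,v\rangle w_i-\langle w_i,v\rangle w_0\in v^\perp\qquad(i=1,2).$$
The polynomial function $v\mapsto\beta(v,v)\,\Gamma(w_1(v),w_2(v))$ on $V$ takes values in the domain $B_L$ and vanishes identically. Its first factor is not identically zero, so its second factor is. Evaluating at $v_0$ gives $\Gamma(w_1,w_2)=0$.
\end{proof}

Thus in the range of Lemma \ref{rank} (ii), the form $\beta$ satisfies the same quadratic relations as the operators $t_it_j$ on $S^\mu$. We now extract the corresponding square roots.

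\begin{prop}\label{upper}
Suppose that $\Gamma=0$. Then there is an integer $a$ with $0\leq2a\leq d$ such that
$$\delta\leq d+2a(n-1).$$
\end{prop}

\begin{proof}
Choose a basis of $V$ such that the matrix $(\beta_{ij})$ of $\beta$ has $\beta_{11}\neq0$. Polarizing $\Gamma=0$ gives $\beta_{11}\beta_{ij}=\beta_{1i}\beta_{1j}$. By (F4) we may write $\beta_{1i}=g\,t_i$, where $t_1,\ldots,t_{2n}\in P_a$ have no common factor and $g\in P_{d-a}$. Then $t_1\beta_{ij}=g\,t_it_j$. So $t_1$ divides $g\,t_i^2$ for all $i$, and hence it divides $g$. Writing $g=st_1$ we obtain
$$\beta_{ij}=s\,t_it_j,\qquad t_i\in P_a,\quad s\in P_{d-2a},\quad0\leq2a\leq d .$$

Up to a scalar in $L^\times$, the element $s$ is a product of $d-2a$ elements of $P_1$, and each non-zero $t_i$ is a product of $a$ elements of $P_1$. By (F3), these factors are the images of elements $u_1,\ldots,u_k\in\frm_F\setminus\{0\}$ with
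$$1\leq k\leq(d-2a)+2na .$$
Let $F'\subset F$ be the completion of the algebraic closure of $\Fp(u_1,\ldots,u_k)$. Then $\beta$ is the image of a form with values in the space $P_d$ attached to $F'$. Since the bijection $\chi\mapsto\beta$ is functorial, $\chi$ takes its values in $F'$. Proposition \ref{char} (ii) and Abhyankar's inequality now give $\delta\leq\mathrm s(F')\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $1\leq\delta<(2n-1)d$. By Lemma \ref{rank} and Proposition \ref{upper} there is an integer $a$ with $2a\leq d$ and
$$nd\leq\delta\leq d+2a(n-1)\leq nd .$$
Since $n\geq2$, this forces $2a=d$ and $\delta=nd$. This proves (i) and (ii).

The space $\mathbb P(V)$ is a compact $\Qp$-manifold of dimension $(2n-1)d$ on which $G$ acts transitively. So it is a finite union of $H$-orbits $H/H_x$, where each stabilizer $H_x$ has codimension $(2n-1)d$. The module $M$ attached to $C(\mathbb P(V),\Qp)$ is the direct sum of the cyclic modules $\Zp[[H/H_x]]$, so the representation is admissible. The dimension of $H_0(H^{p^m},\bM)$ is the number of $H^{p^m}$-orbits on $\mathbb P(V)$, which is of order $p^{m(2n-1)d}$. Now (iii) follows from (\ref{growth}).
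\end{proof}

\begin{proof}[Proof of Theorem B]
Part (i) follows from Proposition \ref{cusp}. In part (ii), suppose that the Banach space representation has dimension less than $(2n-1)d$. By Theorem A it is finite-dimensional. Then $(X^\mu)'$ has a non-zero finite-dimensional Hausdorff quotient representation. Its dual is a finite-dimensional submodule of $X^\mu$, which contradicts Proposition \ref{cusp}.
\end{proof}

\begin{rmk}
Let $d$ be odd, and let $M$ be a finitely generated $\Lambda$-module such that $M[1/p]$ is infinite-dimensional. Applying Theorem A and (\ref{growth}) to $M$ modulo its $p$-torsion, we see that $\dim_\Fp H_0(H^{p^m},M/pM)$ is bounded below by a positive multiple of $p^{(2n-1)dm}$. By Theorem A (iii) this exponent cannot be improved.
\end{rmk}

\begin{thebibliography}{DPS}

\bibitem[AW]{AW} K. Ardakov, S. Wadsley, {\it On irreducible representations of compact $p$-adic analytic groups}, Ann. of Math. 178 (2013), 453--557.

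\bibitem[Be]{Be} V. Berkovich, {\it Spectral theory and analytic geometry over non-Archimedean fields}, Math. Surveys Monogr. 33, Amer. Math. Soc., 1990.

\bibitem[Bo]{Bo} N. Bourbaki, {\it Alg\`ebre commutative}, Chapitres 5 \`a 7.

\bibitem[BL]{BL} D. Britten, F. Lemire, {\it A classification of simple Lie modules having a $1$-dimensional weight space}, Trans. Amer. Math. Soc. 299 (1987), 683--697.

\bibitem[DPS]{DPS} G. Dospinescu, V. Pa\v sk\=unas, B. Schraen, {\it Gelfand--Kirillov dimension and the $p$-adic Jacquet--Langlands correspondence}, J. Reine Angew. Math. 801 (2023), 57--114.

\bibitem[FF]{FF} L. Fargues, J.-M. Fontaine, {\it Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).

\bibitem[Fe]{Fe} S. Fernando, {\it Lie algebra modules with finite-dimensional weight spaces. I}, Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem[Ho]{Ho} R. Howe, {\it On a notion of rank for unitary representations of the classical groups}, in: Harmonic analysis and group representations, Liguori, Naples, 1982, 223--331.

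\bibitem[Hu]{Hu} J. Humphreys, {\it Introduction to Lie algebras and representation theory}, Grad. Texts in Math. 9, Springer, 1972.

\bibitem[KrL]{KrL} G. Krause, T. Lenagan, {\it Growth of algebras and Gelfand--Kirillov dimension}, Grad. Stud. Math. 22, Amer. Math. Soc., 2000.

\bibitem[Or]{Or} S. Orlik, {\it On some non-principal locally analytic representations induced by cuspidal Lie algebra representations}, with an appendix by A. Bode, arXiv preprint, 2025.

\bibitem[Sch]{Sch} T. Schmidt, {\it On locally analytic Beilinson--Bernstein localization and the canonical dimension}, Math. Z. 275 (2013), 793--833.

\bibitem[SS]{SS} T. Schmidt, M. Strauch, {\it Dimensions of some locally analytic representations}, Represent. Theory 20 (2016), 14--38.

\bibitem[ST1]{ST1} P. Schneider, J. Teitelbaum, {\it Banach space representations and Iwasawa theory}, Israel J. Math. 127 (2002), 359--380.

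\bibitem[ST2]{ST2} P. Schneider, J. Teitelbaum, {\it Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003), 145--196.

\bibitem[So]{So} R. Sorgdrager, {\it Gelfand--Kirillov bound for $p$-adic Banach representations with infinitesimal character for $\mathrm{GL}_2$ and quaternion units}, arXiv:2602.08856.

\end{thebibliography}

\end{document}
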